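# Persistence of coherent quench dynamics in a fermionic metal at finite tunnelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a lattice Fermi gas immersed in a Bose-Einstein condensate is quenched into a deep lattice, its momentum distribution oscillates at the Fermi-Bose interaction energy $U$. The existing solution of this problem sets the fermionic tunnelling $J$ to zero, and finite tunnelling is expected to shift the frequency and damp the signal within a time of order $1/J$. Here I prove that, for immobile bosons, part of the signal escapes both effects. I derive a lower bound on the revival amplitude at exactly the frequency $U$, valid in the thermodynamic limit for any tunnelling, dimension and observation time. In one dimension the amplitude decays more slowly than every power of time, for every ratio $U/J$ and at zero or finite temperature. In higher dimensions, for any given power of $U/J$, a nonzero part of the amplitude outlasts that many tunnelling times as $U/J\to\infty$. For deep one-dimensional lattices I also obtain the full revival envelope. The mechanism is interference between distant regions whose boson numbers differ by one on every site.

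## Introduction

Collapse and revival after a lattice quench is among the most direct signatures of many-body coherence in ultracold gases. It was first seen with bosons [1]. Will, Iyer and Rigol [2] observed it with fermions, using a spin-polarised metal that interacts with a Bose-Einstein condensate (BEC). For a one-dimensional (1D) lattice without tunnelling, they calculated the fraction of fermions with quasi-momentum $|k|\le k_0\le k_{\rm F}$,

$$
\mathcal V(t)=\frac{k_0}{\pi}+\left(\frac{k_0}{k_{\rm F}}-\frac{k_0}{\pi}\right)e^{2\bar n(\cos Ut-1)} . \tag{1}
$$

Here $\bar n$ is the bosonic filling and $k_{\rm F}$ the Fermi quasi-momentum. The lattice spacing and $\hbar$ are set to one. The measured oscillations were damped, with a line width compatible with residual tunnelling and weak anticonfinement.

Residual tunnelling has been studied in related models, mainly through short-time expansions, mean-field theory and numerics on small systems [3–7]. In the Fermi-Hubbard model it damps the revivals and shifts their frequency at order $J^2/U$ [5, 8]. For the Falicov-Kimball model, in which one species is immobile, the exact solution in infinite dimensions relaxes on the scale of the inverse bandwidth [9]. These results do not determine the late-time revivals of an infinite Fermi-Bose mixture in finite dimension.

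An immobile species in a superposition of number states acts on a mobile one as a random potential [10, 11]. For strong discrete potentials the motion reduces to quantum percolation [12, 13], and long-lived oscillations have been found numerically in models of this kind [14]. Discrete potentials can also have a singular density of states, because a local pattern fixes an eigenvalue with exponential accuracy. That argument is due to Halperin and was made rigorous by Simon and Taylor [15] (see also ref. [16]).

In this work, I keep the bosons immobile and treat the fermionic tunnelling without approximation. The Hamiltonian after the quench is

$$
\hat H=-J\sum_{x,y}A_{xy}\hat c^\dagger_x\hat c_y+U\sum_x\hat n_x\hat c^\dagger_x\hat c_x+\frac{U^{\rm BB}}{2}\sum_x\hat n_x(\hat n_x-1), \tag{2}
$$

where $A$ is the adjacency matrix of the $d$-dimensional hypercubic lattice, $\hat n_x$ counts bosons, $J>0$ and $U\neq0$. This retains the dominant tunnelling process of ref. [2], where the fermionic and bosonic tunnelling frequencies were 33 Hz and 3 Hz. The proof combines Halperin's idea with a finite-frequency inequality of the Mazur type [17, 18]. Mazur bounds based on frozen local structures have also been applied to local coherences at high temperature [19]. The new ingredient is to pair each bosonic pattern with a copy that has one more boson per site. This pins a spectral line to the bare interaction energy for every $J$.

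## Results

### Quench dynamics in two double wells.

A fermion in a double well with $n_1$ and $n_2$ bosons has the energies

$$
E_\pm=\tfrac12U(n_1+n_2)\pm\tfrac12\sqrt{U^2(n_1-n_2)^2+4J^2}.
$$

The beat frequency $E_+-E_-$ depends on $J$. In a lattice such shifts vary from place to place and dephase the signal.

Now add a separate double well with $n_1+1$ and $n_2+1$ bosons. Its Hamiltonian is that of the first plus the constant $U$. A fermion shared between corresponding states of the two double wells therefore beats at exactly $U$, whatever the value of $J$. A BEC contains such pairs of patterns of every size, and a metal supplies coherence between them. What must be controlled is how rare they are and how fast the fermion leaks out.

### Fermionic visibility and revival amplitude.

The initial state is a product of a fermionic and a bosonic state. The bosons are in identical single-site states with number distribution $p_n$ and finite $\langle n^2\rangle$. For a BEC, $p_n=e^{-\bar n}\bar n^n/n!$. The fermionic state is any translation-invariant state, pure or mixed, with filling $\bar m>0$ and momentum distribution $f(k)$. Its correlations $F_x=\langle\hat c^\dagger_0\hat c_x\rangle$ enter through their weight beyond distance $r$,

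$$
\Gamma(r)=\sum_{|x|>r}|F_x|^2, \tag{3}
$$

where $|x|$ counts lattice steps. For a Fermi sea in a partly filled band, or an ideal Fermi gas at finite temperature, $\Gamma(r)>0$ for all $r$ (see Methods).

For a momentum window $0\le w(k)\le1$, the visibility is

$$
\mathcal V(t)=\frac1{\bar m}\int\frac{d^dk}{(2\pi)^d}\,w(k)\,n(k,t), \tag{4}
$$

where $n(k,t)$ is the occupation of mode $k$. Unless stated otherwise I take the matched window $w=f$. For a 1D Fermi sea this is the visibility of Eq. (1) at $k_0=k_{\rm F}$, where its contrast is largest.

The revival amplitude of harmonic $\ell=1,2,\dots$ over an observation time $T$ is

$$
\Lambda_\ell(T)=\frac1T\int_0^\infty dt\,e^{-t/T}\cos(\ell Ut)\,\mathcal V(t). \tag{5}
$$

Thus $T\Lambda_\ell(T)$ is the Fourier spectrum at frequency $\ell U$ and resolution $1/T$. An undamped oscillation at $\ell U$ gives a constant $\Lambda_\ell$ at large $T$. A static background, a shifted oscillation or an exponentially damped one contributes at most $O(1/T)$.

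### Revivals at arbitrary tunnelling.

Choose any integers $R\ge0$ and $N\ge1$ such that $\eta\equiv2dJ/(N|U|)<1$. Let $v_R$ be the number of sites with $|x|\le R$, and let $\nu=N+\ell+\langle n^2\rangle^{1/2}$. The central result is that, for every $T>0$ (see Methods),

$$
\boxed{\;\Lambda_\ell(T)\ \ge\ \frac1{\bar m}\left(\frac{1-\eta}{1+\eta}\right)^{4}\frac{p_N\,p_{N+\ell}\,(p_0p_\ell)^{v_R-1}\;\Gamma(2R+2)}{1+\left(2\nu UT\eta^{R+1}\right)^2}\;} \tag{6}
$$

The product of the $p_n$ is the probability of two patterns. One is a site with $N$ bosons surrounded by empty sites out to radius $R$. The other is its copy with $\ell$ more bosons on each site. The factor $\Gamma$ measures the fermionic coherence between them, and the denominator accounts for leakage. Since $N$ is free, no strong-coupling assumption is needed.

### Long-time dynamics in one dimension.

Suppose that $d=1$ and $\Gamma(r)\ge c\,e^{-\kappa r}$ for some $c,\kappa>0$. This holds for the ideal gas at finite temperature, and for the Fermi sea with arbitrarily small $\kappa$. For a BEC of any filling $\bar n>0$, letting $N$ and $R$ grow with $T$ gives

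$$
\Lambda_\ell(T)\ge\exp\left[-\big(C_\ell+o(1)\big)\frac{\ln|UT|}{\ln\ln|UT|}\right],\qquad C_\ell=2\kappa-2\ln(p_0p_\ell). \tag{7}
$$

Because $\Lambda_\ell\le1$, this determines the decay exponent exactly:

$$
\lim_{T\to\infty}\frac{\ln\Lambda_\ell(T)}{\ln |UT|}=0\qquad\text{for all }J>0,\ U\ne0. \tag{8}
$$

In particular, there are no constants $\mathcal V_\infty$ and $\sigma>0$ for which $\mathcal V(t)-\mathcal V_\infty=O(t^{-\sigma})$. The spectrum at exactly $\ell U$ diverges as $T^{1-o(1)}$, with the same exponent as in the absence of tunnelling.

Equation (7) draws on rare, highly occupied sites, but a divergence does not require them. For $|U|>2J$, the choice $N=\ell=1$ uses only patterns with zero, one or two bosons per site, and gives

$$
\Lambda_1(T)\ge|UT|^{-\gamma-o(1)},\qquad\gamma=\frac{C_1}{\ln(|U|/2J)}. \tag{9}
$$

For a Fermi sea and $\bar n=1$, one has $\gamma=4/\ln(|U|/2J)$. These patterns alone make the spectrum diverge once $|U|>2e^4J\approx110J$. For comparison, ref. [2] reached $|U|/J\approx180$.

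### Long-time dynamics in higher dimensions.

Fix any dimension and any integer $z\ge0$. With $N=1$ and $R=z+1$, the leakage term in Eq. (6) obeys $2\nu|U|T\eta^{R+1}\le2\nu(2d)^{z+2}J/|U|$ whenever $JT\le(|U|/J)^z$. Hence, for a BEC and a fixed state with $\Gamma(r)>0$ for all $r$,

$$
\liminf_{|U|/J\to\infty}\ \inf_{JT\le(|U|/J)^z}\Lambda_\ell(T)\ \ge\ \frac{p_1p_{1+\ell}\,(p_0p_\ell)^{v_{z+1}-1}\,\Gamma(2z+4)}{\bar m}>0. \tag{10}
$$

No finite order in $J/U$ can therefore shift or broaden the whole line. At each order a nonzero weight stays at $\ell U$, although the guaranteed weight falls rapidly with $z$.

### Revival envelope in a deep lattice.

For $J\ll|U|$ and $t\ll|U|/J^2$, the entire signal can be described. For any dimension, any window $w$ and all $t\ge0$,

$$
\Big|\mathcal V(t)-\sum_{\ell\in\mathbb Z}e^{-i\ell Ut}\mathcal A_\ell(Jt)\Big|\le\frac{4dJ}{|U|}(1+2dJt). \tag{11}
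$$

The envelopes $\mathcal A_\ell=\mathcal A_{-\ell}^*$ are independent of $U$. They follow from allowing hops only between sites of equal boson number, as in quantum percolation [12, 13].

In 1D, with $f$ and $w$ even and $\ell\ge1$, they are given by an explicit series. Writing $p=p_{n+\ell}$ and $q=p_n$,

$$
\begin{aligned}
\mathcal A_\ell(Jt)=\frac2{\bar m}&\sum_{n\ge0}\ \sum_{s,s'\ge1}\ \sum_{g\ge0}p^sq^{s'}(1-p)(1-q)\,c_g\\
&\times\sum_{j=1}^s\sum_{j'=1}^{s'}W_{jj'}F_{jj'}\exp\left[2iJt\left(\cos\frac{\pi j}{s+1}-\cos\frac{\pi j'}{s'+1}\right)\right].
\end{aligned} \tag{12}
$$

Here $c_0=1$, $c_1=1-p-q$, and $c_g=(1-p)(1-q)$ for $g\ge2$. The matrix elements are

$$
F_{jj'}=\frac{2}{\sqrt{(s+1)(s'+1)}}\sum_{x=1}^{s}\sum_{y=1}^{s'}\sin\frac{\pi jx}{s+1}\,\sin\frac{\pi j'y}{s'+1}\;F_{s+g+y-x},
$$

and $W_{jj'}$ is built in the same way from the Fourier coefficients of $w$. At $J=0$, Eq. (12) reduces to the harmonics of Eq. (1). At finite $J$, each harmonic splits into a central line and discrete sidebands, offset by $\pm J$, $\pm\sqrt2J$ and so on.

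Sites whose boson number differs from that of all their neighbours contribute a constant $Z_\ell$ to the envelope. In 1D this is the term $s=s'=1$. For $w=f$ and in any dimension,

$$
\Lambda_\ell(T)\ge Z_\ell-\frac{4dJ}{|U|}(1+2dJT). \tag{13}
$$

For a half-filled 1D Fermi sea and $\bar n=1$, one finds $Z_1>0.41\,\mathcal A_1(0)$. In the deep-lattice limit, at least 41% of the fundamental amplitude of Eq. (1) thus survives throughout $1/J\ll T\ll|U|/J^2$.

## Discussion

The tunnelling-induced shifts found in refs. [4, 5, 8] concern the first revival or the centre of gravity of a spectral line. Equations (8) and (10) concern fine structure that appears after many tunnelling times. For immobile bosons, that structure includes a feature at the bare value of $U$, whose position needs no tunnelling correction. Other sharp features can coexist with it, as Eq. (12) shows. The construction needs at least three values of the on-site occupation, so it is not available in the Falicov-Kimball model.

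The results are stable against sufficiently weak bosonic tunnelling $J_{\rm B}$. On any periodic lattice and for any $U$ and $U^{\rm BB}$ (see Methods),

$$
|\mathcal V_{J_{\rm B}}(t)-\mathcal V(t)|\le8d\,\frac{\bar n}{\bar m}\,J_{\rm B}t\,(1+2dJt). \tag{14}
$$

Every finite-time statement above therefore carries over when $J_{\rm B}$ is small enough, which favours heavy bosons or species-selective lattices. Equation (8) is not claimed for $J_{\rm B}\neq0$.

There are further limits. Like Eq. (1), the results assume a homogeneous single band, a product initial state and an occupation-independent $U$. The last assumption fails in real lattices at large occupation, so Eq. (7) is a statement about the model, and Eqs. (12) and (13) are the more accessible predictions. The constants in the bounds are conservative, and I make no quantitative comparison with the trapped system of ref. [2]. I do not establish a divergent spectrum at fixed $U/J$ for $d\ge2$, nor an upper bound matching the subleading form of Eq. (7).

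In summary, oscillations at a frequency fixed by the Fermi-Bose interaction alone do not require the fermions to stop tunnelling. Bosonic number fluctuations create pairs of regions whose local spectra differ by exactly $U$, and the extended correlations of a metal make them interfere. With immobile bosons, the resulting revivals survive every order of $J/U$ in any dimension and outlast every power law in one dimension.

## Methods

**Reduction to a single-particle problem.** I work on a periodic lattice with $M$ sites and sides much longer than $R$. Every $\hat n_x$ commutes with $\hat H$ and with all fermionic observables. Different boson configurations therefore do not interfere, and $U^{\rm BB}$ drops out. In each configuration the fermions evolve with the $M\times M$ matrix

$$
h=-JA+Un,\qquad n=\mathrm{diag}(n_x),
$$

where the $n_x$ are independent with distribution $p_n$. Denote the average over configurations by $\mathbb E$, and define

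$$
\langle X,Y\rangle=M^{-1}\,\mathbb E\,\mathrm{Tr}\,X^\dagger Y,\qquad\|X\|_2^2=\langle X,X\rangle .
$$

The symbol $\|\cdot\|$ denotes the operator norm. Let $F$ and $W$ be the translation-invariant matrices with eigenvalues $f(k)$ and $w(k)$. Then

$$
\bar m\,\mathcal V(t)=\langle W,e^{-iht}Fe^{iht}\rangle=\langle W,e^{-i\mathcal Lt}F\rangle,\qquad\mathcal LX=[h,X]. \tag{15}
$$

The thermodynamic limit is taken at fixed $t$, with $F_x$ and $W_x$ converging as square-summable sequences. To see that it exists, truncate $F$ and $W$ to finite range. By the Cauchy-Schwarz inequality the error is small uniformly in $t$ and $M$. For the truncated matrices, the Dyson series in $J$ converges uniformly in $M$ and in the $n_x$, and each order involves finitely many sites. Since $0\le\mathcal V\le1$, the amplitude $\Lambda_\ell(T)$ converges as well. All estimates below are uniform in $M$.

**Variational inequality.** The map $\mathcal L$ is self-adjoint for this inner product. For $W=F$, cyclicity of the trace makes $\mathcal V(t)$ even in $t$, so

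$$
\bar m\Lambda_\ell(T)=\frac1{2T}\int_{-\infty}^\infty dt\,e^{-|t|/T}\langle F,e^{-i(\mathcal L-\ell U)t}F\rangle=\langle F,\mathcal K^{-1}F\rangle,
$$

with $\mathcal K=1+T^2(\mathcal L-\ell U)^2$. In particular $\Lambda_\ell\ge0$. Applying the Cauchy-Schwarz inequality to $\langle\mathcal K^{1/2}X,\mathcal K^{-1/2}F\rangle$ gives

$$
\bar m\Lambda_\ell(T)\ge\frac{|\langle X,F\rangle|^2}{\|X\|_2^2+T^2\big\|[h,X]-\ell UX\big\|_2^2} \tag{16}
$$

for any nonzero configuration-dependent matrix $X$ for which the norms are finite. For an exact eigenoperator $X$, this is the finite-frequency Mazur bound [17, 18].

**Bound state of a pattern.** For real $E$ with $E/(NU)\ge1$, set $\Phi=(1+JA/E)^{-1}$. Since $\|A\|\le2d$, this matrix is real, positive and translation invariant, with

$$
\|\Phi\|\le(1-\eta)^{-1},\qquad\|\Phi^{-1}\|\le1+\eta. \tag{17}
$$

Write $\varphi_s=\langle x+s|\Phi|x\rangle$. The eigenvalues of $A$ average to zero, so Jensen's inequality gives $\varphi_0\ge1$. The continuous function $E/(NU)-\varphi_0$ is thus nonpositive at $E=NU$ and positive for large $|E|$. Fix $E$ at one of its zeros. The identity $(E+JA)\Phi=E$ then becomes

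$$
\big(-JA+NU|x\rangle\langle x|\big)\,\Phi|x\rangle=E\,\Phi|x\rangle\quad\text{for every site }x. \tag{18}
$$

In the expansion $\Phi=\sum_j(-JA/E)^j$, the $j$th term has range $j$ and absolute column sums at most $\eta^j$. Hence

$$
\sum_{|s|>R}|\varphi_s|\le\frac{\eta^{R+1}}{1-\eta}. \tag{19}
$$

For $b\in\{0,\ell\}$, let $\chi_b$ be the diagonal projector onto the sites $x$ such that $n_x=b+N$ and $n_{x+s}=b$ for $1\le|s|\le R$. At such a site, $h-bU$ agrees with the matrix in Eq. (18) except for the potential at distances greater than $R$. With $\Theta_s$ the translation by $s$, it follows that

$$
(h-E-bU)\,\Phi\chi_b=U\sum_{|s|>R}\varphi_s\,(n-b)\,\Theta_s\chi_b. \tag{20}
$$

**Proof of Eq. (6).** Let $G=\Phi F\Phi$. Let $C$ be the translation-invariant matrix with $C_x=G_x$ for $|x|>2R$ and $C_x=0$ otherwise. Define

$$
Y=\chi_\ell\,C\,\chi_0,\qquad X=\Phi Y\Phi,
$$

$$
\Gamma_G=\sum_{|x|>2R}|G_x|^2,\qquad\mathcal P=p_Np_{N+\ell}(p_0p_\ell)^{v_R-1}.
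$$

Balls of radius $R$ whose centres are more than $2R$ apart are disjoint. The two patterns joined by any nonzero element of $C$ are therefore independent and occur together with probability $\mathcal P$. This gives

$$
\|Y\|_2^2=\mathcal P\Gamma_G,\qquad\langle X,F\rangle=\langle Y,G\rangle=\mathcal P\Gamma_G,\qquad\|X\|_2^2\le\frac{\mathcal P\Gamma_G}{(1-\eta)^4}. \tag{21}
$$

The $J$-dependent energy $E$ is the same for both patterns, so it cancels in the commutator. Equation (20) and its adjoint yield

$$
\begin{aligned}
[h,X]-\ell UX&=(h-E-\ell U)X-X(h-E)\\
&=U\sum_{|s|>R}\varphi_s\left[(n-\ell)\,\Theta_sY\Phi-\Phi Y\Theta_s^\dagger\,n\right].
\end{aligned} \tag{22}
$$

Each matrix element of $(n-\ell)\Theta_sY$ or $Y\Theta_s^\dagger n$ is an element of $Y$ multiplied by a single factor $n_y-\ell$ or $n_y$. Condition on the two patterns that this element requires. Then $n_y$ either has a fixed value in $\{0,\ell,N,N+\ell\}$ or retains the distribution $p_n$. In both cases the factor has mean square at most $\nu^2$. Both matrices therefore have 2-norm at most $\nu\|Y\|_2$. With Eqs. (17) and (19),

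$$
\big\|[h,X]-\ell UX\big\|_2\le\frac{2\nu|U|\,\eta^{R+1}}{(1-\eta)^2}\sqrt{\mathcal P\Gamma_G}. \tag{23}
$$

Inserting Eqs. (21) and (23) into Eq. (16) gives

$$
\bar m\Lambda_\ell(T)\ge\frac{(1-\eta)^4\,\mathcal P\,\Gamma_G}{1+(2\nu UT\eta^{R+1})^2}, \tag{24}
$$

which also holds trivially if $\mathcal P\Gamma_G=0$.

It remains to bound $\Gamma_G$. Translation-invariant matrices commute, so $F=\Phi^{-2}G$. The matrix $\Phi^{-2}=(1+JA/E)^2$ has range two, and hence $F_x=(\Phi^{-2}C)_x$ for $|x|>2R+2$. Therefore

$$
\Gamma(2R+2)\le\|\Phi^{-2}C\|_2^2\le(1+\eta)^4\,\Gamma_G .
$$

Together with Eq. (24), this proves Eq. (6).

**Correlations of the initial metal.** The weight $\Gamma(r)$ vanishes for some $r$ only if $f$ is a trigonometric polynomial. In any dimension this excludes a partly filled Fermi sea, which is discontinuous, and a finite-temperature Fermi function, which has complex poles.

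In 1D the Fermi sea has $F_x=\sin(k_{\rm F}x)/(\pi x)$ with $0<k_{\rm F}<\pi$. At inverse temperature $0<\beta<\infty$, with chemical potential $\mu$ and initial tunnelling $J_0$, the function $f$ has simple poles at $2J_0\cos k=-\mu+i\pi(2j+1)/\beta$, $j\in\mathbb Z$. The two nearest poles above the real axis lie at $\pm k_*+i/\xi$, where $0<k_*<\pi$ because $\cos k$ is not real there. Shifting the contour gives

$$
F_x=e^{-x/\xi}\,[a\cos(k_*x+\theta)+o(1)]\quad(x\to\infty),\qquad a\neq0 .
$$

Now apply the inequality $|\cos\phi|+|\cos(\phi+k)|\ge|\sin k|$ to two consecutive sites. It yields $\Gamma(r)\ge c/(r+2)^2$ for the Fermi sea and $\Gamma(r)\ge c\,e^{-2r/\xi}$ at finite temperature, with $c>0$.

**Long-time asymptotics.** Measure $T$ in units of $1/|U|$. In 1D, $v_R-1=2R$. For large $T$ choose

$$
N=\left\lceil\frac{\ln T}{(\ln\ln T)^3}\right\rceil,\qquad R=\left\lceil\frac{\ln(2\nu T)}{\ln(1/\eta)}\right\rceil .
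$$

For any fixed $U/J$, one then has $\eta\to0$ and $\ln(1/\eta)=(1+o(1))\ln\ln T$. Thus $R=(1+o(1))\ln T/\ln\ln T$, and the denominator in Eq. (6) is at most two. For Poisson statistics,

$$
-\ln(p_Np_{N+\ell})=O(N\ln N)=o(\ln T/\ln\ln T).
$$

The remaining factors satisfy $(p_0p_\ell)^{2R}\,\Gamma(2R+2)\ge c\,e^{-2\kappa}e^{-C_\ell R}$. This proves Eq. (7). Keeping $N=1$ with the same formula for $R$ gives Eq. (9).

If $\mathcal V(t)-\mathcal V_\infty$ were $O(t^{-\sigma})$, where one may take $0<\sigma<1$, then Eq. (5) would give $\Lambda_\ell(T)=O(T^{-\sigma})$. This contradicts Eq. (8).

**Deep-lattice limit.** Let $A_0$ retain only the bonds of $A$ that join sites of equal boson number, and let $h_0=-JA_0+Un$. Following the usual Schrieffer-Wolff construction, define $S_{xy}=-JA_{xy}/[U(n_x-n_y)]$ for $n_x\ne n_y$ and $S_{xy}=0$ otherwise. Bounding row and column sums gives $\|S\|\le2dJ/|U|$. Since $h-h_0=[Un,S]$,

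$$
h(1-S)-(1-S)h_0=J(AS-SA_0).
$$

The right-hand side has norm at most $4dJ\|S\|$. Duhamel's formula then gives, for every configuration,

$$
\|e^{-iht}-e^{-ih_0t}\|\le2\|S\|+4dJt\|S\|\le\frac{4dJ}{|U|}(1+2dJt). \tag{25}
$$

When comparing the two visibilities, $W$ can be replaced by $W-\frac12$, which has norm at most $\frac12$. Because $F\ge0$ and $\mathrm{Tr}\,F=M\bar m$, the visibilities differ by at most the right-hand side of Eq. (25).

Let $P_n$ project onto the sites with $n$ bosons. These projectors commute with $A_0$, so Eq. (11) follows with

$$
\mathcal A_\ell(Jt)=\frac1{\bar m}\sum_n\big\langle W,\ e^{iJA_0t}P_{n+\ell}FP_n\,e^{-iJA_0t}\big\rangle. \tag{26}
$$

In 1D, $A_0$ splits the chain into maximal runs of equal boson number. A run of length $s$ has eigenvectors $\sqrt{2/(s+1)}\sin[\pi jx/(s+1)]$ and eigenvalues $2\cos[\pi j/(s+1)]$. Consider a run of $s$ sites with $n+\ell$ bosons each, followed after $g$ intervening sites by a run of $s'$ sites with $n$ bosons each. Its probability per lattice site has three factors:

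- The runs themselves contribute $p^sq^{s'}$.
- The two outer neighbours, which must end the runs, contribute $(1-p)(1-q)$.
- The inner neighbours contribute $c_g$. There are none for $g=0$, one shared site for $g=1$, and two for $g\ge2$.

The opposite ordering of the runs contributes equally by reflection symmetry. Expanding Eq. (26) in these eigenvectors gives Eq. (12). By the Cauchy-Schwarz inequality, the absolute values of the terms sum to at most $\|W\|_2\|F\|_2/\bar m$.

To prove Eq. (13), let $Q$ project onto the sites with no neighbour of equal boson number, and put $X=\sum_nQP_{n+\ell}FP_nQ$. Then $[h_0,X]=\ell UX$ and $\langle X,F\rangle=\|X\|_2^2\equiv\bar mZ_\ell$. Equation (16), applied to $h_0$, bounds its revival amplitude below by $Z_\ell$. Averaging the error in Eq. (11) with the weight $e^{-t/T}/T$ gives Eq. (13).

For the half-filled 1D Fermi sea, $\Gamma(0)=1/4$, $F_{\pm1}^2=1/\pi^2$ and $F_{\pm2}=0$. For $\bar n=\ell=1$, the sums $\sum_npq\,[(1-p)(1-q)]^i$ with $i=0,1,2$ equal $0.2153$, $0.0985$ and $0.0471$ to four decimals. Hence

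$$
\frac{Z_1}{\mathcal A_1(0)}\approx\frac{0.0985\,(8/\pi^2)+0.0471\,(1-8/\pi^2)}{0.2153}\approx0.412 .
$$

**Effect of bosonic tunnelling.** Add $\hat H'=-J_{\rm B}\sum_{x,y}A_{xy}\hat a^\dagger_x\hat a_y$ to Eq. (2). Let $\hat O(s)$ be the observable $\mathcal V-\frac12$ evolved for a time $s$ with $\hat H$ alone. It is diagonal in the boson numbers. In configuration $n$ it is the fermionic one-body operator with matrix $u_n^\dagger(W-\frac12)u_n/(M\bar m)$, where $u_n=e^{-ihs}$.

Let $n'$ arise from $n$ by moving one boson from $y$ to $x$, and write $\|\cdot\|_1$ for the trace norm. Cutting the at most $4d$ bonds that touch $x$ or $y$ changes $h$ by at most $8dJ$ in trace norm. It therefore changes each of $u_n$ and $u_{n'}$ by at most $8dJs$. After the cut, the two propagators differ only by phases on two sites. Thus

$$
\|u_n-u_{n'}\|_1\le4+16dJs .
$$

The norm of a fermionic one-body operator is at most the trace norm of its matrix. Hence $[\hat a^\dagger_x\hat a_y,\hat O(s)]=\hat a^\dagger_x\hat a_y\hat D$, where $\hat D$ commutes with all boson numbers and $\|\hat D\|\le(4+16dJs)/(M\bar m)$.

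The Cauchy-Schwarz inequality gives $|\langle\hat a^\dagger_x\hat a_y\hat D\rangle|\le\|\hat D\|\sqrt{\langle\hat n_x\rangle\langle\hat n_y\rangle}$. In the fully evolved state, $\langle\hat n_x\rangle=\bar n$ by translation invariance and number conservation. Summing over the $2dM$ terms of $\hat H'$ in Duhamel's formula yields

$$
|\mathcal V_{J_{\rm B}}(t)-\mathcal V(t)|\le\frac{2dJ_{\rm B}\bar n}{\bar m}\int_0^tds\,(4+16dJs),
$$

which is Eq. (14).
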